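\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}{Example}[section]
\numberwithin{equation}{section}

\title{Optimal Chebyshev Inequalities\\ for Sums of Independent Random Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How likely can a sum of independent random variables be to exceed its mean by $a$, when only their variances are known? We determine the optimal bound, for any number of variables and arbitrary variances, whenever that bound is at most $1/6$ or at least $1/2$. If $\sigma^2$ is the total variance, this includes all $a\ge\sqrt5\,\sigma$ and all $0<a\le\sqrt{\log 2}\,\sigma$. The worst case is unique. It behaves as a series system in the first range and as a parallel system in the second. This solves the certification problem of Optimal Uncertainty Quantification for additive responses with mean--variance information, in every dimension and at every safety level $\epsilon\le1/6$. It also gives the optimal mean--median inequality for independent sums.

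For two-sided deviations of identically distributed variables, we find the optimal Bienaym\'e--Chebyshev inequality for all $a\ge C\sigma$, where $C$ is an absolute constant. For unequal variances, we show that computing the optimal two-sided bound is NP-hard.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Chebyshev problem for independent sums}

A system with random response $S$ and failure threshold $a$ is \emph{certified} at the safety level $\epsilon$ if one can show that $\P[S\ge a]\le\epsilon$. The law of $S$ is rarely known. In the \emph{Optimal Uncertainty Quantification} (OUQ) framework of Owhadi, Scovel, Sullivan, McKerns and Ortiz \cite{OUQ}, one therefore maximizes the probability of failure over all laws that agree with the available information.

This paper treats the most classical information set with an independence constraint. The response is $S=X_1+\dots+X_m$, and the admissible set is
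\begin{equation}\label{eq:A}
\A:=\left\{\mu\;\middle|\;
\begin{matrix}
\mu=\mu_1\otimes\dots\otimes\mu_m,\\
\E_\mu[X_i]=0\text{ and }\E_\mu[X_i^2]\le\sigma_i^2\text{ for } i=1,\dots,m
\end{matrix}\right\},
\end{equation}
where the $\sigma_i>0$ are given. Nothing is assumed about ranges, symmetry or higher moments. We write $\sigma^2:=\sum_i\sigma_i^2$ and seek, for $a>0$,
\begin{equation}\label{eq:U}
\U(a):=\sup_{\mu\in\A}\mu[S\ge a].
\end{equation}

\begin{eg}
The one-sided Chebyshev (Cantelli) inequality states that
\begin{equation}\label{eq:cantelli}
\U(a)\le\frac{\sigma^2}{\sigma^2+a^2}.
\end{equation}
For $m=1$ this is an equality. To attain it, $S$ must take only two values, and a sum of two or more non-constant independent variables takes at least three. Thus \eqref{eq:cantelli} discards information. It uses the absence of correlation, but not independence.
\end{eg}

\subsection{Motivating example and outline of the paper}

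Suppose that the variances are equal, and let $a=\tau\sigma$. The results of this paper then read, for every $m\ge1$,
\begin{equation}\label{eq:equal}
\U(\tau\sigma)=
\begin{cases}
\left(1+\dfrac{\tau^2}{m}\right)^{-m}, & \text{if } 0<\tau\le\sqrt{\log2},\\[3mm]
1-\left(1+\dfrac{\lambda_m}{m}\right)^{-m}, & \text{if } \tau\ge\sqrt5,
\end{cases}
\qquad
\lambda_m:=\frac{4}{\big(\tau+\sqrt{\tau^2+4-4/m}\,\big)^{2}}.
\end{equation}
The maximizers have identical marginals, so \eqref{eq:equal} is also the optimal bound for i.i.d.\ variables.

\paragraph{Series and parallel systems.}
In both ranges each worst-case input takes two values, and the gap between them is the same for all inputs. This remains so for unequal variances. For large $a$, one high input is enough to cause failure, as in a \emph{series} system. For small $a$, failure needs all inputs to be high, as in a \emph{parallel} system.

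\paragraph{Idea of the proof.}
We maximize the amount by which the probability of failure exceeds the proposed formula, letting the variances vary together with the laws. At a maximizer, the probability of failure given one input is a quadratic function of that input, known up to one multiplier. This bounds the range of each input and controls the overshoot of $S$ beyond the threshold. A third-order comparison with Bernoulli variables gives an opposite estimate of the overshoot. The two estimates are compatible only for the proposed maximizer.

\paragraph{Outline of the paper.}
Section \ref{sec:comp} discusses earlier work. Section \ref{sec:red} contains the reduction just described. Section \ref{sec:ineq} states the optimal inequalities, one-sided and two-sided. Section \ref{sec:app} applies them to certification and to medians. Section \ref{sec:concl} lists what remains open, in particular the range $1/6<\U(a)<1/2$. The main proofs are in Section \ref{sec:proofs}.

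\section{Comparisons with Earlier Work}\label{sec:comp}

\begin{itemize}
\item The \textbf{reduction theorems} of Hoeffding \cite{Hoe} and of \cite[Section 4]{OUQ} show that three-point marginals suffice in \eqref{eq:U}. The reduced problem is non-convex and its dimension grows with $m$. Under McDiarmid's assumptions, \cite[Section 5]{OUQ} solves the corresponding problem for $m\le3$, and for general $m$ near the largest possible deviation.

\item For \textbf{non-negative variables with given means}, the optimal bound was conjectured by Samuels \cite{Sam} and recently proved by Ling \cite{Ling}; see also Han and Nie \cite{HN}. The i.i.d.\ version, raised by Hoeffding and Shrikhande \cite{HS}, was solved by Chi, Sun and Wang \cite{CSW}, and there too a series and a parallel system compete. These are the optimal forms of Markov's inequality. They depend on a lower bound for the variables, which \eqref{eq:A} does not supply. The idea of controlling a tail probability through the overshoot comes from \cite{Ling}. First-order conditions at a maximizer, and a split into low and high values, are also used in \cite{CSW}.

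\item For \textbf{given means and variances}, Robbins \cite{Rob} studied the two-sided problem for i.i.d.\ variables. The closest work on \eqref{eq:U} is the preprint of Li and Prokhorov \cite{LP}. It identifies the parallel system and its common gap, asserts its optimality for every $a>0$, and deduces a bound on the median. The argument there evaluates a moment generating function only at the candidate law, and the assertion fails for large $a$. For example, with two equal variances and $a=3\sigma$, the parallel system gives $0.033$ and the series system gives $0.093$. Theorem \ref{thm:par} proves their formula down to probability $1/2$, which is enough for their median bound.

\item The \textbf{comparison inequalities} of Bentkus \cite{Ben} dominate variables that are bounded above by two-point variables with the same first two moments. They bound tails up to a constant factor. Proposition \ref{prop:compare} is a quantitative form of this comparison for one test function.
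\end{itemize}

Our other tools are classical: quadratic majorants \cite{KS}, Lindeberg's replacement argument, and covariance identities of the kind used in Stein's method \cite{Stein} and in \cite{LP}. We know of no earlier proof of the value of $\U(a)$ for general $m$ on any interval of thresholds.

\section{Reduction of the Optimization Problem}\label{sec:red}

For $\pi\in[0,\frac12]^m$, let $B_1,\dots,B_m$ be independent Bernoulli variables with means $\pi_1,\dots,\pi_m$, and put
\[
N:=\sum_iB_i,\qquad \Lambda:=\sum_i\pi_i,\qquad q:=\prod_i(1-\pi_i),\qquad \Pi:=\sum_{i\ne j}\pi_i\pi_j .
\]
Write $\Lambda_i:=\Lambda-\pi_i$ and $q_i:=q/(1-\pi_i)$. Then $\Lambda\le-\log q$ and $\Pi=\sum_i\pi_i\Lambda_i=\E[N(N-1)]$. We use the notation $x_\pm:=\max(\pm x,0)$. The results of this section are proved in Subsection \ref{sec:proofs-red}.

\subsection{Extremal scenarios}

\begin{defn}
A \emph{scenario} consists of $\pi\in[0,\frac12]^m$ and independent variables $Z_1,\dots,Z_m$ with $\E[Z_i]=\pi_i$ and $\E[Z_i^2]\le\pi_i$. Let $Z:=\sum_iZ_i$. We consider two problems, each with a failure event $F$, its probability $p:=\P[F]$, and an \emph{excess} $\Delta$:
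\begin{align*}
\text{series problem:}&\qquad q\ge\tfrac56,\qquad F:=[Z\ge1],\qquad \Delta:=p-(1-q);\\
\text{parallel problem:}&\qquad q\ge\tfrac12,\qquad F:=[Z\le0],\qquad \Delta:=p-q.
\end{align*}
A scenario is \emph{extremal} if it maximizes $\Delta$, over both $\pi$ and the laws of the $Z_i$, subject to the stated bound on $q$.
\end{defn}

The Bernoulli scenarios $Z_i=B_i$ have $\Delta=0$, so every extremal scenario has $\Delta\ge0$. Our aim is to show that extremal scenarios are Bernoulli. Let $\phi_i(z)$ denote the probability of $F$ when $Z_i$ is replaced by the constant $z$.

\begin{thm}\label{thm:red}
Both problems have extremal scenarios. Consider one with $0<\pi_i<\frac12$ for all $i$. Then each $Z_i$ is bounded, $Z_i\le1$, and $\E[Z_i^2]=\pi_i$. Moreover, $\phi_i\le Q_i$ on $\R$, with equality on the support of $Z_i$, where $Q_i$ is the following quadratic.
\begin{enumerate}
\item[(a)] In the series problem, there is a $\theta\ge1$ such that, for all $i$,
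\begin{equation}\label{eq:Qser}
Q_i(z)=p+\frac{\theta q_i}{1+2y_i}\Big((z^2-\pi_i)+2y_i(z-\pi_i)\Big).
\end{equation}
Here $y_i$ depends only on $\pi$ and satisfies $0\le y_i\le\min(\frac13,2\Lambda_i)$, and $Z_i\ge-y_i$.
\item[(b)] In the parallel problem, there is a $\theta\in(0,1]$ such that, for all $i$,
\begin{equation}\label{eq:Qpar}
Q_i(z)=p-\theta q+\theta q_i(1-z)^2 .
\end{equation}
\end{enumerate}
\end{thm}

\begin{rmk}
For fixed variances, duality already gives a quadratic majorant for each input, but with unknown coefficients. Optimizing over $\pi$ as well is what ties these coefficients to the single multiplier $\theta$.
\end{rmk}

\subsection{The overshoot and the distance to Bernoulli laws}

In the situation of Theorem \ref{thm:red}, define the \emph{defects}
\[
d_i:=\E[Z_i^2(1-Z_i)]\ge0,\qquad d:=\sum_id_i .
\]
The scenario is Bernoulli if and only if $d=0$. The next result says that the overshoot of $Z$ can be smaller than that of $N$ only in proportion to the defect.

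\begin{prop}\label{prop:over}
In the situation of Theorem \ref{thm:red}(a),
\[
\E[Z(Z-1)_+]\ge\Pi-\Lambda d .
\]
\end{prop}

The opposite estimate uses the cubic spline
\[
\psi(x):=x_+^3-(x-1)_+^3 .
\]

\begin{prop}\label{prop:compare}
Let $Z_1,\dots,Z_m$ be independent and bounded, with $Z_i\le1$ and $\E[Z_i]=\E[Z_i^2]=\pi_i$.
\begin{enumerate}
\item[(a)] If $q\ge\frac56$ and $Z_i\ge-\frac13$ for all $i$, then $\E[\psi(N)]-\E[\psi(Z)]\ge0.549\,d$.
\item[(b)] If $q\ge\frac12$, then $\E[\psi(N)]-\E[\psi(Z)]\le\frac32\sum_iq_id_i$.
\end{enumerate}
\end{prop}

\section{Optimal Chebyshev Inequalities}\label{sec:ineq}

We now return to the admissible set \eqref{eq:A}. The results of this section are proved in Subsection \ref{sec:proofs-ineq}.

\subsection{Explicit solutions for one-sided deviations}

For $b\ge2\max_i\sigma_i$, let $\pi_i\in(0,\frac12]$ solve $b^2\pi_i(1-\pi_i)=\sigma_i^2$. As $b$ increases, $q$ increases continuously from a value at most $\frac12$ towards $1$. Each $\epsilon\in(0,\frac12]$ therefore determines a unique \emph{gap} $b$ through
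\begin{equation}\label{eq:gap}
\prod_{i=1}^m(1-\pi_i)=1-\epsilon,\qquad \pi_i=\frac12\left(1-\sqrt{1-4\sigma_i^2/b^2}\right).
\end{equation}
With these values, define
\[
a_+(\epsilon):=b(1-\Lambda),\qquad a_-(\epsilon):=b\Lambda .
\]

\begin{thm}[Series regime]\label{thm:ser}
For all $m\ge1$, all $\sigma_1,\dots,\sigma_m>0$ and all $0<\epsilon\le\frac16$,
\[
\U\big(a_+(\epsilon)\big)=\epsilon .
\]
The only maximizer is the law of $X_i=b(B_i-\pi_i)$, $i=1,\dots,m$.
\end{thm}

\begin{thm}[Parallel regime]\label{thm:par}
For all $m\ge1$, all $\sigma_1,\dots,\sigma_m>0$ and all $0<\epsilon\le\frac12$,
\[
\U\big(a_-(\epsilon)\big)=1-\epsilon .
\]
The only maximizer is the law of $X_i=b(\pi_i-B_i)$, $i=1,\dots,m$.
\end{thm}

\begin{rmk}
Each $b\pi_i$ decreases to $0$ as $b\to\infty$. Hence the two theorems give $\U(a)$ for all $a\ge a_+(\frac16)$ and all $0<a\le a_-(\frac12)$, at the cost of solving one monotone equation in $b$. By \eqref{eq:cantelli}, $a_+(\frac16)\le\sqrt5\,\sigma$. Also
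\[
\frac{a_-(\epsilon)^2}{\sigma^2}=\frac{\Lambda^2}{\Lambda-\sum_i\pi_i^2}\ge\sum_i(\pi_i+\pi_i^2)\ge-\log q,
\]
so $a_-(\frac12)\ge\sqrt{\log2}\,\sigma$. For equal variances, elimination of $b$ gives \eqref{eq:equal}.
\end{rmk}

\begin{rmk}\label{rmk:sharp}
The constant $\frac16$ in Theorem \ref{thm:ser} cannot be raised above $\frac14$. Indeed, if $u_1+\dots+u_m=a$ with $u_i>0$, then taking each $X_i$ extremal for Cantelli's inequality at $u_i$ shows that
\begin{equation}\label{eq:genpar}
\U(a)\ge\prod_{i=1}^m\frac{\sigma_i^2}{\sigma_i^2+u_i^2}.
\end{equation}
Let $m=2$, $\sigma_1=1$, $\sigma_2^2=s\to0$ and $a>1$. Up to $O(s^2)$, the series system and \eqref{eq:genpar} with $u_2=as/(1+a^2)$ give, respectively,
\[
\frac1{1+a^2}+\frac{a^2(a^2-2)}{(1+a^2)^3}\,s
\qquad\text{and}\qquad
\frac1{1+a^2}+\frac{a^2}{(1+a^2)^3}\,s .
\]
The second value is the larger one when $a<\sqrt3$.
\end{rmk}

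\begin{rmk}
Under McDiarmid's assumptions, a small input may have no effect on the optimal bound \cite{OUQ}. This does not happen here. In both regimes, $\U(a)$ is strictly increasing in every $\sigma_i$.
\end{rmk}

\subsection{Two-sided deviations}

Let $\U_2(a):=\sup_{\mu\in\A}\mu[|S|\ge a]$. The Bienaym\'e--Chebyshev inequality states that $\U_2(a)\le\sigma^2/a^2$. For sample means, its optimal form is the following.

\begin{thm}[Identically distributed inputs]\label{thm:iid}
There is an absolute constant $C$ with the following property. Let $X_1,\dots,X_m$ be i.i.d.\ with mean $0$ and variance at most $\sigma^2/m$, let $a\ge C\sigma$, and put $\rho:=\sigma^2/(ma^2)$. Then
\[
\P[|S|\ge a]\le1-\sum_{0\le k\le m/2}\frac{m!}{k!\,k!\,(m-2k)!}\left(\frac\rho2\right)^{2k}(1-\rho)^{m-2k}.
\]
Equality holds if and only if $X_1$ has the law $\frac\rho2\delta_{-a}+(1-\rho)\delta_0+\frac\rho2\delta_a$.
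\end{thm}

If the laws may differ, it pays to skew some inputs upwards and the others downwards, in such a way that their drifts cancel. The next result measures this effect.

\begin{thm}[General inputs]\label{thm:two}
With an absolute implied constant,
\[
\U_2(a)=\frac{\sigma^2}{a^2}-\frac{3\sigma^4-6\sum_i\sigma_i^4+K}{4a^4}+O\!\left(\frac{\sigma^6}{a^6}\right),
\]
where
\[
K:=\min_{|t_i|\le\sigma_i^2}\bigg(3\sum_i(\sigma_i^4-t_i^2)+7\Big(\sum_it_i\Big)^2\bigg).
\]
\end{thm}

\begin{cor}\label{cor:np}
Given positive integers $\sigma_1^2,\dots,\sigma_m^2$, $a$ and $n$ in binary, it is NP-hard to compute $\U_2(a)$ to within $1/n$.
\end{cor}

\begin{rmk}
Hard OUQ problems were anticipated in \cite[Section 4]{OUQ}, and hard multivariate moment problems without independence appear in \cite{BP}. Corollary \ref{cor:np} shows that independence and two moments already suffice.
\end{rmk}

\section{Application to Certification and to Medians}\label{sec:app}

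Consider a response that is a sum of independent contributions with known means and with variances at most $\sigma_i^2$. Let the \emph{margin} $M\in\R$ be the failure threshold minus the mean response. A law $\mu\in\A$ is \emph{safe} if $\mu[S\ge M]\le\epsilon$. The three outcomes of the certification process of \cite{OUQ} can now be read off from $M$.

\begin{cor}
Let $0<\epsilon\le\frac16$. All admissible laws are safe if and only if $M\ge a_+(\epsilon)$, and none is safe if and only if $M\le-a_-(\epsilon)$. The margins for which safety cannot be decided form an open interval whose length is the gap $b$ of \eqref{eq:gap}.
\end{cor}

\begin{proof}
If $M\ge a_+(\epsilon)$, apply Theorem \ref{thm:ser}. If $M<a_+(\epsilon)$, the series system for a slightly larger $\epsilon$ is unsafe. If $M>-a_-(\epsilon)$, the series system for $\epsilon$ is safe. Finally, Theorem \ref{thm:par} applied to $-S$ gives $\mu[S>-a_-(\epsilon)]\ge\epsilon$. Equality holds only for the series system, and there $S\ge-a_-(\epsilon)$ surely. So no law is safe when $M\le-a_-(\epsilon)$.
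\end{proof}

For example, with equal variances and $\epsilon=0.05$, the margin needed for certification is $4.359\,\sigma$ for $m=1$, $4.273\,\sigma$ for $m=2$, and $4.189\,\sigma$ in the limit $m\to\infty$.

A median always lies within one standard deviation of the mean \cite{HoS}. For independent sums, the optimal statement is the one proposed in \cite{LP}.

\begin{cor}
For $\mu\in\A$, every median of $S$ lies in $[-a_-(\frac12),a_-(\frac12)]$, and both endpoints occur. For equal variances, $a_-(\frac12)=\sigma\sqrt{m(2^{1/m}-1)}$.
\end{cor}

\begin{proof}
Suppose that $\mu[S\ge x]\ge\frac12$ for some $x>a_-(\frac12)$. Then $\mu$ is the maximizer of Theorem \ref{thm:par} for $\epsilon=\frac12$. Under that law $S\le a_-(\frac12)$ surely, a contradiction. The same law has $a_-(\frac12)$ as a median. The lower endpoint follows by symmetry.
\end{proof}

\section{Conclusions}\label{sec:concl}

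\paragraph{An exact solution in every dimension.}
For a sum with mean--variance information and a safety level $\epsilon\le\frac16$, the OUQ optimization problem collapses to one scalar equation, however many inputs there are. The worst case has two-point marginals with a common gap. This is a much stronger reduction than the one given by counting constraints.

\paragraph{Open questions.}
\begin{itemize}
\item We have not determined $\U(a)$ when $\frac16<\U(a)<\frac12$. We conjecture that it is always the larger of the series value (where that is defined) and the best bound of the form \eqref{eq:genpar}.
\item We expect Theorem \ref{thm:ser} to hold for all $\epsilon\le\frac14$. By Remark \ref{rmk:sharp}, this would be best possible.
\item We have made no attempt to find a good value for the constant $C$ of Theorem \ref{thm:iid}.
\end{itemize}

\section{Appendix: Proofs}\label{sec:proofs}

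\subsection{Proofs for Section \ref{sec:red}}\label{sec:proofs-red}

\begin{proof}[Proof of Theorem \ref{thm:red}]
The second moments are uniformly bounded. Hence the laws are tight, their means are continuous under weak convergence, and their second moments are lower semicontinuous. The set of scenarios is therefore compact. Since $F$ is a closed condition, $\Delta$ is upper semicontinuous and attains its maximum.

Fix an extremal scenario with all $\pi_i\in(0,\frac12)$, and let $s_i:=\pi_i(1-\pi_i)$. Put $X_i:=Z_i-\pi_i$ and $a:=1-\Lambda$ in the series problem, and $X_i:=\pi_i-Z_i$ and $a:=\Lambda$ in the parallel problem. Then $F=[S\ge a]$, and $p<1$ by \eqref{eq:cantelli}. The function $\varphi_i(x):=\P[x+\sum_{j\ne i}X_j\ge a]$ is $\phi_i$ in the new variable. It is non-decreasing and upper semicontinuous, and it tends to $1$ at $+\infty$.

\emph{Step 1: the reference value.}
For $(s',a')$ near $(s,a)$, consider the equations $b'^2\pi_i'(1-\pi_i')=s_i'$, together with $b'(1-\Lambda')=a'$ in the series problem or $b'\Lambda'=a'$ in the parallel problem. The quantity $b'\pi_i'=\frac12(b'-\sqrt{b'^2-4s_i'})$ has a negative derivative in $b'$. By the implicit function theorem, there is a smooth solution $(b',\pi')$ near $(1,\pi)$. Define $R(s',a'):=1-q'$ or $R(s',a'):=q'$, respectively. After rescaling by $b'$, extremality gives
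\begin{equation}\label{eq:ext}
\P\Big[\sum_iX_i'\ge a'\Big]-p\le R(s',a')-R(s,a)\qquad\text{whenever } q'\ge q,
\end{equation}
for all independent centered $X_i'$ with variances at most $s_i'$.

\emph{Step 2: its gradient.}
Let $\alpha:=-\partial R/\partial a$ and $\beta_i:=\partial R/\partial s_i$ at $(s,a)$. Differentiation in $b'$ gives $\alpha a=2\sum_i\beta_is_i$. Differentiation in $\pi_i'$ gives $(1-2\pi_i)\beta_i=q_i-\alpha$ in the series problem and $(1-2\pi_i)\beta_i=\alpha-q_i$ in the parallel problem. Put
\[
\omega:=\sum_j\frac{\pi_j}{1-2\pi_j},\qquad \omega_i:=\sum_{j\ne i}\frac{\pi_j}{1-2\pi_j},
\]
and note that $\sum_j2s_j/(1-2\pi_j)=\Lambda+\omega$.

In the parallel problem the solution is $\alpha=2q$, $\beta_i=q_i$. With $x=\pi_i-z$,
\begin{equation}\label{eq:gradpar}
\alpha x+\beta_i(x^2-s_i)=q_i(1-z)^2-q .
\end{equation}

In the series problem the solution has $\alpha=2q\omega/(1+\omega)$. The $j$th term of $\omega$ equals $(e^u-1)/(2-e^u)$ at $u=-\log(1-\pi_j)$. This function is convex on $[0,\log 2)$ and vanishes at $0$, so it is superadditive. Thus $q\ge\frac56$ implies $\omega\le\frac14$. In particular $\alpha<q_i$ and $\beta_i>0$. With $x=z-\pi_i$ and $y_i:=\alpha/(2\beta_i)-\pi_i$,
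\begin{equation}\label{eq:gradser}
\alpha x+\beta_i(x^2-s_i)=\beta_i\big((z^2-\pi_i)+2y_i(z-\pi_i)\big),\qquad \beta_i(1+2y_i)=q_i .
\end{equation}
Substitution of $\alpha$ gives
\[
0\le y_i=\frac{(1-2\pi_i)\omega_i}{1-\pi_i-(1-2\pi_i)\omega_i}\le\frac{\omega_i}{1-\omega_i}\le\frac43\omega_i\le\min\left(\frac13,2\Lambda_i\right),
\]
where the last step uses $\pi_j\le\frac16$.

\emph{Step 3: the multiplier.}
Suppose that $\E[X_i^2]<s_i$. A small multiple of any centered two-point law $\nu$ can then be mixed into the law of $X_i$, and \eqref{eq:ext} with $(s',a')=(s,a)$ gives $\int\varphi_i\,d\nu\le p<1$. But $\nu$ can put nearly all its mass at a point where $\varphi_i$ is close to $1$. Hence $\E[X_i^2]=s_i$, that is, $\E[Z_i^2]=\pi_i$.

Now let $\nu_1,\dots,\nu_m$ be any laws with finite variance. Replace each law $\mu_i$ of $X_i$ by $(1-\tau)\mu_i+\tau\nu_i$, recenter the variables, and shift the threshold accordingly. Then $p$ changes by $\tau g+O(\tau^2)$ and $R$ changes by $\tau r+O(\tau^2)$, where
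\[
g:=\sum_i\int(\varphi_i-p)\,d\nu_i,\qquad r:=\sum_i\int\big(\alpha x+\beta_i(x^2-s_i)\big)\,d\nu_i(x).
\]
The pairs $(r,g)$ form a convex set that contains the origin. Since $\beta_i>0$, $r$ takes both signs on it. By \eqref{eq:ext}, this set misses the open cone $\{r<0,\ g>r\}$ in the series problem, and the open cone $\{r>0,\ g>r\}$ in the parallel problem. A separating line passes through the origin and is not vertical. Thus $g\le\theta r$ for all pairs, with $\theta\ge1$ in the first case and $\theta\le1$ in the second. Taking $\nu_i=\delta_x$ and $\nu_j=\mu_j$ for $j\ne i$, we obtain
\begin{equation}\label{eq:major}
\varphi_i(x)\le p+\theta\big(\alpha x+\beta_i(x^2-s_i)\big)\qquad\text{for all }x\in\R .
\end{equation}
Letting $x\to+\infty$ shows that $\theta>0$. By \eqref{eq:gradpar} and \eqref{eq:gradser}, inequality \eqref{eq:major} says that $\phi_i\le Q_i$.

\emph{Step 4: the supports.}
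Both sides of \eqref{eq:major} have $\mu_i$-mean $p$, and the set where they agree is closed. So they agree on the support of $\mu_i$. This support is bounded because $\varphi_i\le1$. Since $\varphi_i$ is non-decreasing, equality cannot hold to the left of the vertex of the parabola in \eqref{eq:major}. This means that $Z_i\le1$ in the parallel problem and $Z_i\ge-y_i$ in the series problem. Finally, in the series problem $Q_i(1)=p+\theta q\ge p+q\ge1$. Hence $Q_i>1$ on $(1,\infty)$, and again $Z_i\le1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:over}]
Keep the notation $s_i=\pi_i(1-\pi_i)$ and $\beta_i=q_i/(1+2y_i)$. We start from
\begin{equation}\label{eq:split}
\E[Z(Z-1)_+]=\Lambda\,\E[(Z-1)_+]+\sum_i\Cov\big(Z_i,(Z-1)_+\big).
\end{equation}
Since $\Cov(Z_i,Z_i^2)=s_i-d_i$, equation \eqref{eq:Qser} gives $\Cov(Z_i,\one_F)=\theta(q\pi_i-\beta_id_i)$. Therefore
\begin{equation}\label{eq:first}
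\E[(Z-1)_+]=\Cov(Z,\one_F)-(1-\Lambda)p=\theta q\Lambda-(1-\Lambda)p-\theta\sum_i\beta_id_i .
\end{equation}

Fix $i$. Let $l\le h$ be the smaller and the larger of two independent copies of $Z_i$, and write $\langle Y\rangle:=\frac12\E[(h-l)^2Y]$. Then $\langle1\rangle=s_i$ and
\[
\langle lh\rangle=\E[Z_i]\,\E[Z_i^3]-\E[Z_i^2]^2=-\pi_id_i .
\]
The same identity for $1-Z_i$ gives $\langle(1-l)(1-h)\rangle=(1-\pi_i)d_i$. Since $l\le h\le1$,
\[
l^2+2y_il-2y_ilh+y_i^2(1-l)(1-h)\ge\big(l+y_i(1-h)\big)^2\ge0 .
\]
With $0\le y_i\le2\Lambda_i$, it follows that
\[
\langle l^2+2y_il\rangle\ge-y_i(2\pi_i+y_i)d_i\ge-2y_i\Lambda d_i .
\]
The function $G(z):=\E[(z+\sum_{j\ne i}Z_j-1)_+]$ is convex, with right derivative $\phi_i$. Hence
\begin{align*}
\Cov\big(Z_i,(Z-1)_+\big)&=\tfrac12\E\big[(h-l)(G(h)-G(l))\big]\ge\langle\phi_i(l)\rangle\\
&=s_iQ_i(0)+\theta\beta_i\langle l^2+2y_il\rangle
\ge s_ip-\theta q\pi_i^2-2\theta\Lambda y_i\beta_id_i .
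\end{align*}
Insert this and \eqref{eq:first} into \eqref{eq:split}. Since $\Lambda^2-\sum_i\pi_i^2=\Pi$, the result is
\[
\E[Z(Z-1)_+]\ge(p+\theta q)\Pi-\Lambda\sum_i\theta q_id_i .
\]
Now $0\le\phi_i(0)\le Q_i(0)=p+\theta q-\theta q_i$. So the right-hand side is at least $(p+\theta q)(\Pi-\Lambda d)$. If $\Pi\ge\Lambda d$, the claim follows from $p+\theta q\ge1$. Otherwise it is trivial.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:compare}]
Let $(D_1,\dots,D_4)$ be uniform on the simplex $\{D_k\ge0,\ \sum_kD_k=1\}$ and independent of everything else, and put $\xi_z:=D_1+zD_2$. The function $\psi''$ is Lipschitz and $\psi'''=6\cdot\one_{(0,1)}$. The Hermite--Genocchi formula for divided differences \cite{dB} therefore gives
\[
\gamma(w,z):=\psi[w,w,w+1,w+z]=\P[0\le w+\xi_z\le1].
\]
By Newton's interpolation formula, $\psi(w+z)+z^2(1-z)\gamma(w,z)$ is a quadratic polynomial in $z$. Since $Z_i$ and $B_i$ have the same first two moments,
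\[
\E[\psi(w+B_i)]-\E[\psi(w+Z_i)]=\E[Z_i^2(1-Z_i)\gamma(w,Z_i)].
\]
For $\tau\in[0,1]$, and independently for each $j$, let $Z_j^\tau$ equal $Z_j$ with probability $\tau$ and $B_j$ otherwise. Put $W_i^\tau:=\sum_{j\ne i}Z_j^\tau$. Differentiating $\E[\psi(\sum_jZ_j^\tau)]$ in $\tau$ and integrating, we obtain
\begin{equation}\label{eq:lind}
\E[\psi(N)]-\E[\psi(Z)]=\sum_i\E\big[Z_i^2(1-Z_i)\Gamma_i(Z_i)\big],\qquad
\Gamma_i(z):=\int_0^1\E[\gamma(W_i^\tau,z)]\,d\tau .
\end{equation}
It remains to bound $\Gamma_i$.

\emph{Part (b).}
Condition on the set of indices $j\ne i$ for which $B_j$ is used, and let $N'$ be the sum of these $B_j$. Since $\P[N'=0]\ge q\ge\frac12$, the largest atom of $N'$ is at $0$. The rest of $W_i^\tau+\xi_z$ is independent of $N'$ and has no atoms. So the conditional probability that $W_i^\tau+\xi_z\in[0,1]$ is at most $\P[N'=0]$. The average of this bound is convex in $\tau$, and thus
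\[
\Gamma_i(z)\le\int_0^1\prod_{j\ne i}\big(1-(1-\tau)\pi_j\big)\,d\tau\le\frac{1+q_i}{2}\le\frac32q_i .
\]

\emph{Part (a).}
The tail $T_z(x):=\P[\xi_z>x]$ is the divided difference of $(\,\cdot-x)_+^3$ at $0,0,z,1$, and it is non-decreasing in $z$. Hence $\gamma(w,z)\ge T_{z_1}(-w)-T_{z_2}(1-w)$ for $z_1\le z\le z_2$. The table lists this lower bound for three intervals, together with a quadratic minorant $A+Bw-Cw^2$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
[z_1,z_2] & w=-x\in[-1,0] & w\in[0,1] & (A,B,C)\\ \hline
{[-\frac13,0]} & \frac34(1-x)^3 & 1-w^3-\frac14(1-3w)_+^3 & (0.7,\ 1.39,\ 2.09)\\
{[0,\frac12]} & (1-x)^3 & 1-2w^3+(2w-1)_+^3 & (0.78,\ 1,\ 2.4)\\
{[\frac12,1]} & 2(1-x)^3-(1-2x)_+^3 & 1-3w^2+2w^3 & (0.9,\ 0.3,\ 2.8)
\end{array}
\]
We check that $\gamma(w,z)\ge A+Bw-Cw^2$ for all $w\in\R$. Nothing needs checking where the quadratic is non-positive, and this includes $|w|\ge1$. Below, ``difference'' means the tabulated bound minus the quadratic.
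\begin{itemize}
\item First row. The quadratic is negative for $x\ge0.4$. For $x\le0.4$, the difference is at least $0.05-0.86x+4x^2>0$. For $w\in[0,1]$, it is at least
\[
(1-w)\big(0.3-1.09w+w^2-\tfrac14(1-3w)_+^2\big).
\]
The second factor equals $0.05+0.41w-1.25w^2>0$ for $w\le\frac13$. For $w\ge\frac13$ it is positive because $1.09^2<1.2$.
\item Second row. The quadratic is negative for $x\ge0.4$. For $x\le0.4$, the difference is at least $0.22-2x+5x^2>0$. For $w\in[0,\frac12]$, it is at least $0.22-w+1.4w^2>0$. For $w=\frac12+u$ with $u\ge0$, it equals $0.07-0.1u-0.6u^2+6u^3$, whose minimum (near $u=0.115$) exceeds $0.05$.
\item Third row. For $x\le\frac12$, the difference is $0.1+0.3x-3.2x^2+6x^3$, with minimum $0.064$ at $x=0.3$. For $\frac12\le x\le0.52$, the quadratic is at most $0.05$ and the bound exceeds $0.2$. For $x\ge0.52$, the quadratic is negative. For $w\in[0,1]$, the difference is $0.1-0.3w-0.2w^2+2w^3$, whose minimum (near $w=0.26$) exceeds $0.04$.
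\end{itemize}

Let $I_j:=0$ if $B_j$ is used and equals $1$, and let $I_j:=1$ otherwise. Then $\E[I_j]=1-(1-\tau)\pi_j$ and $\E[I_jZ_j^\tau]=\E[I_j(Z_j^\tau)^2]=\tau\pi_j$. With $I:=\prod_{j\ne i}I_j$ and $W:=W_i^\tau$, independence gives
\[
\E[I]\ge1-(1-\tau)\Lambda,\qquad \E[IW]\le\tau\Lambda,\qquad \E[IW^2]\le\E[IW]+\tau^2\Lambda^2 .
\]
We have $\gamma(W,z)\ge I\,(A+BW-CW^2)$ and $C\ge B$. Consequently,
\[
\Gamma_i(z)\ge A-\tfrac12(A+C-B)\Lambda-\tfrac13C\Lambda^2 .
\]
Since $\Lambda\le\log\frac65<0.1824$, the right-hand side exceeds $0.549$, $0.554$ and $0.558$ in the three rows. The claim follows from \eqref{eq:lind}.
\end{proof}

\subsection{Proofs for Section \ref{sec:ineq}}\label{sec:proofs-ineq}

The substitutions $Z_i=\pi_i+X_i/b$ and $Z_i=\pi_i-X_i/b$ turn a law in $\A$ into a scenario of the series and of the parallel problem, respectively. To prove Theorems \ref{thm:ser} and \ref{thm:par}, including uniqueness, it is thus enough to show that every extremal scenario is Bernoulli.

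An input with $\pi_i=0$ vanishes identically. We delete such inputs, and what remains is extremal in its own dimension. If some $\pi_i$ equals $\frac12$, then we are in the parallel problem with a single input. In that case $\P[Z\le0]\le\E[(1-Z)^2]\le\frac12$, with equality only if $Z\in\{0,1\}$. We may therefore assume that Theorem \ref{thm:red} applies, and we must show that $d=0$.

\begin{proof}[Proof of Theorem \ref{thm:ser}]
For all $x$ we have $\psi(x)\ge\one[x\ge1]+3x(x-1)_+$, with equality at the integers. So $\E[\psi(N)]=1-q+3\Pi$. By Proposition \ref{prop:over}, $\E[\psi(Z)]\ge p+3\Pi-3\Lambda d$. Proposition \ref{prop:compare}(a) now gives
\[
0.549\,d\le3\Lambda d-\Delta\le3\Lambda d .
\]
Since $3\Lambda\le3\log\frac65<0.548$, we conclude that $d=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:par}]
Put $\eta:=p-\theta q\ge0$, $H:=\sum_iq_id_i$, $e_1:=\E[Z_-]$, $e_2:=\E[Z_-^2]$ and $r_i:=1-\pi_i$. From $q\ge\frac12$ we get $\Lambda_i\le\log(2r_i)$, and hence
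\begin{equation}\label{eq:Lam}
\Lambda_i\le0.7-\pi_i-\tfrac12\pi_i^2,\qquad \Lambda\le\min(r_i,0.7).
\end{equation}

\emph{Step 1: an identity and two upper bounds for the overshoot.}
We have $-e_1=\sum_i\E[Z_iQ_i(Z_i)]$ and $\E[Z_i(1-Z_i)^2]=-d_i$. So \eqref{eq:Qpar} gives
\begin{equation}\label{eq:pa}
\theta H=e_1+\eta\Lambda .
\end{equation}
The function $1-3x+3x^2-\psi(x)$ equals $1+3x_-+3x_-^2$ for $x\le0$ and $(1-x)_+^3$ for $x\ge0$. Its mean at $N$ is $q\le p$, and $Z$ and $N$ have the same first two moments. Proposition \ref{prop:compare}(b) therefore gives
\begin{equation}\label{eq:pb}
e_1+e_2\le\tfrac12H .
\end{equation}
Next, $p+2e_1+e_2\le\E[(1-Z)^2]=1-\Lambda+\Pi$. By Bonferroni's inequality, $p\ge q\ge1-\Lambda+\frac12\Pi-\frac16\Lambda\Pi$. Hence
\begin{equation}\label{eq:pc}
2e_1+e_2\le\tfrac{3.7}{6}\,\Pi .
\end{equation}

\emph{Step 2: lower bounds for the overshoot.}
Write the largest point of the support of $Z_i$ as $x_i=1-r_iw_i$, with $w_i\in[0,1]$. Let $\bar\eta:=\min(\eta,\frac16)$. Since $p\ge\frac12\ge3\bar\eta$,
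\[
\phi_i(x_i)=Q_i(x_i)=(1-r_iw_i^2)\eta+r_iw_i^2p\ge\bar\eta\,(1+2r_iw_i^2).
\]
The event $[x_i+\sum_{j\ne i}Z_j\le0]$ has probability $\phi_i(x_i)$ and is independent of $Z_i$. On this event, $Z_-\ge x_i-Z_i\ge0$. Thus $e_k\ge\phi_i(x_i)\E[(x_i-Z_i)^k]$ for $k=1,2$. Moreover, the function $z\mapsto\E[(z+\sum_{j\ne i}Z_j)_-]$ decreases at rate at least $\phi_i(x_i)$ on $(-\infty,x_i]$. So $-\Cov(Z_i,Z_-)\ge\pi_ir_i\phi_i(x_i)$, and the left-hand sides add up to $e_2+\Lambda e_1$. With $M_i:=r_i(1+2r_iw_i^2)$, we obtain
\begin{equation}\label{eq:pd}
\begin{gathered}
\Lambda e_1\ge\bar\eta\sum_i\pi_iM_i(1-w_i),\qquad
\Lambda e_2\ge\bar\eta\sum_i\pi_iM_i(1-2r_iw_i+r_iw_i^2),\\
e_2+\Lambda e_1\ge\bar\eta\sum_i\pi_iM_i .
\end{gathered}
\end{equation}

\emph{Step 3: the multiplier exceeds $\frac23$.}
Since $(2-\Lambda)/\Lambda\ge\frac{13}7$, the first and third bounds in \eqref{eq:pd} give
\[
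2e_1+e_2\ge\bar\eta\sum_i\pi_iM_i\,\frac{20-13w_i}{7}.
\]
On $[0,1]$ we have $(1+2w^2)(20-13w)/7\ge2.68$, the minimum being near $w=0.2$. We also have $w^2(20-13w)/7\le1$. By \eqref{eq:Lam}, it follows that
\[
M_i\,\frac{20-13w_i}{7}-3.7\Lambda_i\ge(1-\pi_i)(2.68-2\pi_i)-3.7\Lambda_i\ge0.09-0.98\pi_i+3.85\pi_i^2>0 .
\]
If $\bar\eta=\frac16$, this contradicts \eqref{eq:pc}. Hence $\bar\eta=\eta<\frac16$, and $\theta=(p-\eta)/q\ge1-2\eta>\frac23$.

\emph{Step 4: conclusion.}
Write $5e_1+20e_2=6(e_2+\Lambda e_1)+(5-6\Lambda)e_1+14e_2$. By \eqref{eq:pd} and \eqref{eq:Lam}, this is at least $\eta\sum_i\pi_i\Phi(r_i,w_i)$, where
\[
\Phi(r,w):=r(1+2rw^2)\left(6w+\frac{19-5w-28rw+14rw^2}{\min(r,0.7)}\right).
\]
We claim that $\Phi\ge15$ on $[\frac12,1]\times[0,1]$. On each of the intervals $[0.5,0.7]$ and $[0.7,1]$, the function $r\mapsto\Phi(r,w)$ is a product of positive affine functions. It is therefore log-concave and smallest at an endpoint. At the endpoints,
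\begin{align*}
\Phi(0.5,w)-15&=(2-4w)^2+w^2(10-16w+7w^2),\\
\Phi(0.7,w)-15&=(2-5.1w+1.5w^2)^2+w^2(4.39-13.26w+11.47w^2),\\
0.7\big(\Phi(1,w)-15\big)&=0.5+8(1-1.8w+0.6w^2)^2+w^2(16.48-40.32w+25.12w^2).
\end{align*}
In each line the last quadratic has negative discriminant, which proves the claim. Thus $3\eta\Lambda\le e_1+4e_2$. By \eqref{eq:pa} and \eqref{eq:pb},
\[
\theta H=e_1+\eta\Lambda\le\tfrac43(e_1+e_2)\le\tfrac23H .
\]
Since $\theta>\frac23$, we conclude that $H=0$, and so $d=0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:iid} and \ref{thm:two}]
Scale so that $a=1$, and write $\rho_i:=\sigma_i^2$ and $\lambda:=\sigma^2$. All implied constants are absolute. We assume that $\lambda$ is below a small absolute constant; otherwise Theorem \ref{thm:two} is trivial.

\emph{Step 1: rounding.}
Given $\mu\in\A$, let $Y_i:=\operatorname{sgn}(X_i)\one[|X_i|>\frac12]$, $T:=\sum_iY_i$ and $J:=\sum_i|Y_i|$. Put
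\[
p_i:=\P[Y_i\ne0]\le4\rho_i,\qquad t_i:=\E[Y_i],\qquad c_i:=\E[X_i\mid Y_i=0].
\]
Then $|c_i|\le2\rho_i/(1-p_i)\le3\rho_i$. Let $p$, $t$ and $c$ be the sums of these quantities over $i$. Define $R_i$ by $X_i=c_i+Y_i-c|Y_i|+R_i$, and let $u_i:=Y_iR_i\ge-\frac12-3\lambda$. Then
\[
S=T+(1-J)c+L+\sum_iY_iu_i,\qquad L:=\sum_{i:\,Y_i=0}R_i .
\]
Define
\[
h_i:=\rho_i-\E[X_i^2],\qquad V_i:=\E[R_i^2;\,Y_i=0],\qquad D_i:=h_i+V_i+\E[|u_i|+u_i^2].
\]
The sums $V:=\sum_iV_i$ and $D:=\sum_iD_i$ satisfy $V\le D=O(\lambda)$. Expansion of the first two moments of $X_i-c_i$ gives
\begin{equation}\label{eq:mom}
|t_i+c_i-cp_i|\le D_i,\qquad
p_i=\rho_i-h_i-V_i-\E[2u_i+u_i^2]+c_i^2-2cc_i+c^2p_i .
\end{equation}

\emph{Step 2: a general upper bound.}
Condition on $Y_1,\dots,Y_m$. Then $L$ is independent of the $u_i$. It is a sum of independent centered terms bounded by $\frac12+3\lambda$, and its variance $V'$ is at most $V/(1-4\lambda)$. There are three cases.

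If $J=0$, then $S=c+L$. The fourth moment of $L$ is at most $(\frac12+3\lambda)^2V'+3V'^2$. So the conditional probability that $|S|\ge1$ is at most $V/3$.

If $J=1$ and $Y_i\ne0$, then $Y_iS=1+u_i+Y_iL$. Condition also on $u_i$, and let $x_i:=(u_i)_-$. If $x_i>0$, then
\[
\one[|S|\ge1]\le\big(1+2(Y_iL-x_i)\big)^2+L^2 .
\]
So the conditional probability that $|S|<1$ is at least $4x_i-4x_i^2-5V'$. This bound is trivial if $x_i=0$.

If $J\ge2$ and $T=0$, then $S^2\le3\big((J-1)^2c^2+L^2+J\sum_iu_i^2\big)$. This case contributes $O(\lambda^2c^2+\lambda D)$ to $\mu[|S|\ge1]$.

Together, the three cases give
\[
\mu[|S|\ge1]\le\P[T\ne0]+\tfrac13V-\sum_i\E[4x_i-4x_i^2]+O(\lambda D+\lambda c^2).
\]
Put $\Psi:=p-\P[T\ne0]$ and substitute \eqref{eq:mom} for $p$. Since $x_i\le\frac9{16}$, we have $2u_i+u_i^2+4x_i-4x_i^2\ge\frac15(|u_i|+u_i^2)$. Therefore
\begin{equation}\label{eq:master}
\mu[|S|\ge1]\le\lambda-\Psi+\sum_ic_i^2-2c^2-\tfrac15D+O(\lambda D+\lambda c^2).
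\end{equation}

\emph{Step 3: identical laws.}
Here $\sum_ic_i^2\le c^2$. Also $\P[Y_i=\pm1]=(p\pm t)/(2m)$, so $\Psi=\Psi(p,t)$ is an even function of $t$. Let $g(x):=\one[x\ne0]$ and $T_k:=Y_1+\dots+Y_k$. Then
\[
-\partial_t^2\Psi=\frac{m-1}{4m}\,\E\big[g(T_{m-2}+2)-2g(T_{m-2})+g(T_{m-2}-2)\big]\le\frac12
\]
(the middle term is read as $0$ if $m=1$), and for $p\le4\lambda$,
\[
\partial_p\Psi=1-\E\big[\tfrac12g(T_{m-1}+1)+\tfrac12g(T_{m-1}-1)-g(T_{m-1})\big]=O(\lambda).
\]
By \eqref{eq:mom}, $t^2\le2c^2+2D^2$ and $p-\lambda=O(D+c^2)$. Hence
\[
\Psi(p,t)\ge\Psi(p,0)-\tfrac14t^2\ge\Psi(\lambda,0)-\tfrac12c^2-O(\lambda D+\lambda c^2).
\]
For small $\lambda$, \eqref{eq:master} becomes
\[
\mu[|S|\ge1]\le\lambda-\Psi(\lambda,0)-\tfrac1{10}(D+c^2).
\]
The number $\lambda-\Psi(\lambda,0)$ is the bound in Theorem \ref{thm:iid}, and the stated three-point law attains it. Equality forces $D=c=0$, and by \eqref{eq:mom} this identifies that law. Theorem \ref{thm:iid} is proved.

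\emph{Step 4: general laws.}
Inclusion--exclusion gives
\begin{equation}\label{eq:Psi}
\Psi=\sum_{i<j}\big(\tfrac32p_ip_j-\tfrac12t_it_j\big)+O(\lambda^3).
\end{equation}
Let $\hat t_i$ be the point of $[-\rho_i,\rho_i]$ nearest to $t_i$, and let $\hat t:=\sum_i\hat t_i$. By \eqref{eq:mom} and $|t_i|\le p_i$,
\[
\sum_i\big(|p_i-\rho_i|+|t_i-\hat t_i|+|c_i+\hat t_i|\big)=O(D+\lambda^2).
\]
So replacing $(p_i,t_i,c_i)$ by $(\rho_i,\hat t_i,-\hat t_i)$ in \eqref{eq:master} and \eqref{eq:Psi} costs $O(\lambda D+\lambda^3)$. The term $-\frac15D$ absorbs $O(\lambda D)$, and we obtain
\begin{equation}\label{eq:second}
\mu[|S|\ge1]\le\lambda-\frac14\Big(3\lambda^2-3\sum_i\rho_i^2-3\sum_i\hat t_i^{\,2}+7\hat t^{\,2}\Big)+O(\lambda^3).
\end{equation}
This is the upper bound in Theorem \ref{thm:two}.

Conversely, let any $\hat t_i\in[-\rho_i,\rho_i]$ be given. Take independent $Y_i\in\{-1,0,1\}$ with
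\[
\P[Y_i\ne0]=p_i:=\rho_i+\hat t_i^{\,2}-2\hat t_i\hat t-C_2\lambda^2\rho_i,\qquad \E[Y_i]=\hat t_ip_i/\rho_i .
\]
Put $U_i:=(1+C_1\lambda^2)Y_i+\hat t\,|Y_i|$ and $X_i:=U_i-\E[U_i]$. If $C_1\lambda\le1$ and $C_2\lambda\le1$, then
\[
\E[U_i]=\hat t_i+O(\lambda\rho_i),\qquad
\E[X_i^2]=p_i+2\hat t_i\hat t-\hat t_i^{\,2}+O\big((1+C_1)\lambda^2\rho_i\big).
\]
Choose the absolute constant $C_1$ so that $|\sum_i\E[U_i]-\hat t\,|\le C_1\lambda^2$, and then $C_2$ so that $\E[X_i^2]\le\rho_i$. This law is admissible, and $|S|\ge1$ whenever $T\ne0$ and $J\le2$. Hence $\P[|S|\ge1]\ge p-\Psi-O(\lambda^3)$. By \eqref{eq:Psi}, this agrees with the right-hand side of \eqref{eq:second} up to $O(\lambda^3)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:np}]
We reduce from the NP-complete problem \textsc{Partition} \cite{Karp}: given positive integers $n_1,\dots,n_m$, decide whether $\sum_i\pm n_i=0$ for some choice of signs. Take $\sigma_i^2:=n_i$. If such signs exist, then $K=0$. If not, let $|t_i|\le n_i$ and $r:=\sum_i(n_i-|t_i|)$. Then $\sum_i(n_i^2-t_i^2)\ge r$ and $|\sum_it_i|\ge1-r$. Since $3r+7(1-r)_+^2\ge1$, it follows that $K\ge1$.

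Choose $a:=k\sigma^4$, where $k$ is an absolute integer so large that the error term in Theorem \ref{thm:two} is at most $1/(32a^4)$. An approximation of $\U_2(a)$ to within $1/(32a^4)$ then distinguishes the two cases. The integers $a$ and $32a^4$ have polynomial length.
\end{proof}

\end{document}
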